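\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\CP}[1]{\mathbf{CP}^{#1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pD}[1]{{}^{p}\!D^{\geqslant #1}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\Harm}{\mathbf{Harm}}
\newcommand{\Geo}{\mathbf{Geo}}
\DeclareMathOperator{\Res}{Res}

\title{Spaces of Contact Rational Curves and Harmonic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\geqslant 1$, the space of contact rational curves
of degree $d$ in $\CP{2n+1}$ approximates the space of all continuous maps
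from $S^2$ to $\CP{2n+1}$ in a range that grows linearly with $d$. In the same
range we determine the homotopy type of the space of all harmonic two-spheres
of area $4\pi d$ in $S^4$. The proof combines Vassiliev's resolutions with a
Lefschetz theorem for perverse sheaves.
\end{abstract}

\maketitle

\section{Introduction.}

Rational curves in a complex manifold are the solutions of a differential
equation. For many manifolds the solutions of large degree have almost the
same topology as arbitrary maps of the two-sphere. Suppose that a second
equation is imposed, so that the curves have to be tangent to a holomorphic
distribution. Does the approximation survive?

Without the second equation, the model result is the theorem of Segal
\cite{Segal}: the inclusion of holomorphic maps of degree $d$ from $\CP1$ to
$\CP{N}$ into continuous maps is a homotopy equivalence up to dimension
$(2N-1)d$. It has been extended to many other targets \cite{BHM}, and a
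stabilized form of it holds for rationally connected varieties
\cite{Beraldo}. With the second equation, the best understood case is that of
open Riemann surfaces. Forstneri\v{c} and L\'arusson \cite{FL} found the
homotopy type of the space of holomorphic Legendrian immersions of such a
surface into $\C^{2n+1}$; for immersions into $\CP3$ see \cite{AFL}.

For closed curves the question belongs to the theory of harmonic maps. By the
work of Calabi \cite{Calabi} and Bryant \cite{Bryant}, a harmonic two-sphere
in $S^4$ is, up to the antipodal map, the twistor projection of a rational
curve tangent to the contact distribution of $\CP3$. Contact curves in
$\CP{2n+1}$ project in the same way to superminimal spheres in the
quaternionic projective space $\mathbf{HP}^n$. Loo \cite{Loo} and Verdier
\cite{Verdier} proved that the space of harmonic spheres of given area in
$S^4$ is connected, and another proof was given by Guest and Ohnita \cite{GO}.
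Furuta, Guest, Kotani and Ohnita \cite{FGKO} computed its fundamental group.
For $n>1$, connectedness and dimension were studied by Kobak and Loo
\cite{KL}. We know of no published description of the higher homotopy or
homology groups of these spaces in large degree. Such a description is the
subject of this paper.

\medskip

Give $\C^{2n+2}$ the coordinates $(a,b)=(a_0,\ldots,a_n,b_0,\ldots,b_n)$ and
the symplectic form $\omega=\sum da_i\wedge db_i$. A holomorphic map
$\CP1\to\CP{2n+1}$ is given by a vector $p(t)$ of polynomials with no common
zero. It is a {\em contact curve} if $\omega(p,p')=0$. Denote by
\[ \Cont_d\subset\Hol_d\subset\Map_d \]
the spaces of contact, holomorphic and continuous maps of degree $d$ from
$\CP1$ to $\CP{2n+1}$, with the compact-open topology.

\begin{thm}\label{main}
For every $n\geqslant 1$ the inclusion $\Cont_d\to\Map_d$ induces isomorphisms
of integral homology groups and of homotopy groups in all dimensions smaller
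than $d/12-12$.
\end{thm}

Let $\Harm_d$ be the space of all harmonic maps of area $4\pi d$ from $S^2$ to
the unit sphere $S^4$. Let $\Geo_d$ be the subspace of maps whose image is a
totally geodesic two-sphere. These are the maps that have two twistor lifts to
$\CP3$, so there are two maps from $\Geo_d$ to $\Map_d$, where now $n=1$.

\begin{thm}\label{harm}
There is a map from $\Harm_d$ to the double mapping cylinder of
\[ \Map_d\longleftarrow\Geo_d\longrightarrow\Map_d \]
which induces isomorphisms of integral homology groups and of homotopy groups
in all dimensions smaller than $d/12-12$. In these dimensions the Betti
numbers of $\Harm_d$ are the coefficients of
\[ (1+t^2+2t^4)(1+t^7). \]
\end{thm}

To prove Theorem~\ref{main} we keep the degree of $a_0$ equal to $d$ and let
the degrees of the other polynomials grow. In the limit the contact equation
becomes a local condition at the roots of $a_0$, and the resulting space can
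be compared with $\Hol_d$ by means of Vassiliev's resolutions. To return to the
original degrees we use a Lefschetz theorem. Its main hypothesis is
transversality at the vectors $p$ that have a common zero, and we verify this
outside a set of large codimension. The case $n=1$ is the harder one, since
there the multiple covers of lines form a whole irreducible component of
$\Cont_d$.

Section~\ref{sheaves} contains the facts about sheaves that we need. In
section~\ref{stab} Theorem~\ref{main} is reduced to two propositions. One of
them is proved in section~\ref{limit} and the other in
sections~\ref{trans}--\ref{three}. Harmonic maps are treated in
section~\ref{spheres}, and the paper ends with a few remarks.


\section{Three lemmas on sheaves.}\label{sheaves}

Coefficients are taken in an arbitrary field $\kk$, and dimensions of varieties
are complex. A map is {\em $l$-acyclic}, for a real number $l$, if its
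relative homology vanishes in dimensions smaller than $l$. A map that is
$l$-acyclic over every field is $l$-acyclic over the integers.

\begin{lem}\label{fib}
Let $E'\to E$ be a morphism of varieties which are smooth over a smooth
variety $J$. Assume that $J$ has a stratification such that the map of fibres
is $(l-2c)$-acyclic over each point of a stratum of codimension $c$. Then
$E'\to E$ is $l$-acyclic, with coefficients in any local system pulled back
from $J$.
\end{lem}

\begin{proof}
If $\pi:E\to J$ is smooth, the stalk of $R\pi_!\pi^!\kk$ in degree $-i$ is the
$i$th homology of the fibre. Let $\mathcal K$ be the cone of the map between
these complexes for $E'$ and $E$, tensored with the local system. The relative
homology in dimension $i$ is $H_c^{2\dim J-i}(J,\mathcal K)$. A stratum of
codimension $c$ contributes to it only in degrees at most
$2(\dim J-c)-(l-2c)=2\dim J-l$.
\end{proof}

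Next comes Vassiliev's resolution \cite{V}, in the language of sheaves. Let $X$
be smooth and let $Z\subset X\times\C$ be a closed subvariety, finite over $X$,
with image $\Sigma\subset X$. Let $Z_k$ be the variety of pairs $(x,T)$, where
$T$ is a set of $k$ points in the fibre of $Z$ over $x$, and put
$c_k=\dim X-\dim Z_k$. It carries the sign local system, denoted by $\pm$. For a
smooth subvariety $X'\subset X$ we mark the corresponding objects with primes.
We call the index $k$ {\em transversal} if $Z_k$ is smooth and is transversal
to $X'$.

\begin{lem}\label{vas}
There is a spectral sequence converging to $H^*(X,X\setminus\Sigma)$, natural
for the inclusion $X'\subset X$, whose $k$th column $(k\geqslant1)$ vanishes in
total degrees $i<2c_k-k+1$. If $k$ is transversal, the map of the $k$th columns
in total degree $i$ is the restriction
\[ H^{i-2c_k+k-1}(Z_k;\pm)\to H^{i-2c_k+k-1}(Z'_k;\pm). \]
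\end{lem}

\begin{proof}
Let $\pi_k:Z_k\to X$ be the projection. The complex
\[ 0\to\kk_\Sigma\to\pi_{1!}\kk\to\pi_{2!}(\pm)\to\pi_{3!}(\pm)\to\cdots \]
is exact, because its stalks are augmented cochain complexes of simplices. It
commutes with restriction to $X'$. Apply $R\mathrm{Hom}(-,\kk_X)$. The $k$th
term gives the Borel--Moore homology of $(Z_k,\pm)$ in dimension
$2\dim X-i-k+1$. In the transversal case
$\pi_k^!\kk=\kk[-2c_k]$, compatibly with restriction.
\end{proof}

We use the middle perversity, normalized so that the constant sheaf on a smooth
variety of dimension $N$ lies in $\pD{N}$. The following facts are standard
\cite[\S4]{BBD}.
\begin{itemize}
\item A complex in $\pD{N}$ whose support has dimension at most $N-l$ has no
cohomology sheaves in degrees smaller than $l$.
\item The functor $Rf_*$ lowers the index $N$ by at most the largest dimension
of a fibre of $f$. The functor $Rf_!$ does not lower it if $f$ is affine; hence
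it lowers it by at most $c-1$ if the source is a union of $c$ affine open sets.
\item For a closed inclusion $i$ the functor $i^!$ does not lower $N$. The
functor $i^*$ lowers it by at most $c$ if the subset is locally defined by $c$
equations.
\end{itemize}
Say that $X$ has {\em virtual dimension} $N$ if it is locally defined by $c$
equations in a manifold of dimension $N+c$. Then $\kk_X\in\pD{N}$. In
particular, the inclusion of the complement of a closed subvariety of dimension
at most $N-l$ is $l$-acyclic. Recall also that if $\C^*$ acts on an affine
variety with positive weights, then the cohomology of an equivariant complex is
its stalk at the fixed point.

\begin{lem}\label{lef}
Let $X$ have virtual dimension $N$ and let $X'\subset X$ be closed and locally
defined by $c$ equations. Let $j:U\to X$ be open, let $j':U'\to X'$ be its
intersection with $X'$, and put $F=Rj_*\kk$. Assume that
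\begin{itemize}
\item[(a)] $H^i(X,X';F)=0$ for $i<l$;
\item[(b)] the base change map $F|_{X'}\to Rj'_*\kk$ is an isomorphism outside
a set of dimension at most $N-c-l$.
\end{itemize}
Then $U'\to U$ is $l$-acyclic.
\end{lem}

\begin{proof}
Both complexes in (b) lie in $\pD{N-c}$, and so does the fibre of the map
between them. Therefore this fibre has no cohomology in degrees smaller than
$l$. Now factor the restriction map as $H^*(U)=H^*(X,F)\to H^*(X',F)\to H^*(U')$.
\end{proof}

The map in (b) is an isomorphism at any point near which $(X,U)$ is the product
of $(X',U')$ with a ball. Whether it is an isomorphism can be checked after
pulling back along a smooth surjection.


\section{Stabilization.}\label{stab}

We may assume that $d>144$. Put $D=d/12-11$. Let $\Pol_j$ be the space of
polynomials in $t$ of degree at most $j$, let $W(f,g)=fg'-f'g$, and write
\[ \mu(p)=\omega(p,p')=\sum_{i=0}^n W(a_i,b_i). \]
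The linearization of $\mu$ at $p$ is
\begin{equation}\label{lin}
L_p\xi=\omega(\xi,p')+\omega(p,\xi')=u'-2\omega(p',\xi),
\qquad\text{where } u=\omega(p,\xi).
\end{equation}
If $p(s)\neq0$, choose a germ $\eta$ at $s$ with $\omega(p,\eta)=1$. Then
\begin{equation}\label{ode}
L_p(u\eta)=u'+u\,L_p\eta,
\end{equation}
so $L_p$ is onto on germs at $s$. If $a(s)\neq0$, we may take $\eta$ with zero
$a$-components. We shall use the hyperplane $\Pi=\{a_0=0\}$ and the Legendrian
subspace $\Lambda=\{a=0\}\subset\Pi$ of $\CP{2n+1}$.

For $m\geqslant d$ let $X(m)$ be the scheme of polynomial solutions of
$\mu(p)=0$ such that $a_0$ is monic of degree $d$, and $a_i,b_i\in\Pol_m$ for
$i\geqslant1$. The operator $W(a_0,\cdot\,)$ has kernel $\C a_0$ and sends a
polynomial of degree $j>d$ to one of degree $j+d-1$. Hence
$\deg b_0\leqslant 2m-d$, there are $2m$ equations, and $X(m)$ has virtual
dimension $2n(m+1)+1$. Let $U(m)\subset X(m)$ be the set of those $p$ that have
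no zero in $\C$, and let $U(\infty)$ be the union of all the $U(m)$. Note that
$U(d)$ is the space of contact curves $\gamma$ of degree $d$ with
$\gamma(\infty)\notin\Pi$.

\begin{prop}\label{stability}
The inclusion $U(d)\to U(\infty)$ is $D$-acyclic.
\end{prop}

Put $M=d+1$. Let $R$ be the space of all polynomial vectors $p$ with no zero in
$\C$ such that $a_0$ is monic of degree $d$ and the other components have degree
smaller than $(M+1)d$. Reduction of these other components modulo $a_0^{M+1}$
gives a map $U(\infty)\to R$.

\begin{prop}\label{stable}
The map $U(\infty)\to R$ is $d/4$-acyclic.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}.]
Let $\Hol^\circ\subset\Hol_d$ be defined by $\gamma(\infty)\notin\Pi$. The
inclusion $\Hol^\circ\to R$ is a homotopy equivalence, as both spaces are affine
bundles over the space of their reductions modulo $a_0$. By the two
propositions, $U(d)\to\Hol^\circ$ is $D$-acyclic. The symplectic group acts
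transitively on $\CP{2n+1}$, so evaluation at $\infty$ makes
$(\Hol_d,\Cont_d)$ a bundle of pairs. Over the contractible complement of $\Pi$
it restricts to $(\Hol^\circ,U(d))$. Hence the inclusion of the fibres is
$D$-acyclic, and so is $\Cont_d\to\Hol_d$. By Segal's theorem,
$\Cont_d\to\Map_d$ is $D$-acyclic. This proves the statement about homology.

Since $\Map_d$ is simply-connected, it remains to show that $\Cont_d$ is too.
We use a deformation of the kind introduced in \cite{GO,FGKO}. Choose a compact
semialgebraic graph in $\Cont_d$ that carries the fundamental group. Its curves
sweep out a set of real dimension at most $3$, while $\Lambda$ has real
codimension $2n+2>3$. After a translation by a general element of the connected
group $Sp(2n+2,\C)$, none of these curves meets $\Lambda$. Multiplying $b$ by a
scalar that tends to zero retracts the contact curves disjoint from $\Lambda$
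onto the space of holomorphic maps $\CP1\to\CP{n}$ of degree $d$. The
fundamental group of that space is abelian \cite{Segal}. Therefore
$\pi_1\Cont_d=H_1\Cont_d=0$.
\end{proof}


\section{The stabilized space.}\label{limit}

Let $A\subset R$ be the set where $\mu(p)$ is divisible by $a_0^M$. The map
$U(\infty)\to A$ is a homotopy equivalence. Indeed, the polynomial vectors of
arbitrary degree that reduce to a point of $A$ form a trivial vector bundle over
$A$, and the homotopy
\[ b_0\mapsto b_0-\tau a_0\int_0^t\mu(p)\,a_0^{-2}\,dt,\qquad 0\leqslant\tau\leqslant1, \]
retracts it onto $U(\infty)$. So we have to compare $A$ with $R$. For the sake of
induction we do this in the presence of marked points.

A {\em marking} $j$ consists of a finite set $S\subset\C$ and, for each $s\in S$,
an integer $K_s\geqslant1$ and a jet modulo $(t-s)^{MK_s+1}$ of a map to
$\CP{2n+1}$ that meets $\Pi$ at $s$ with multiplicity exactly $K_s$. Let
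$R(j)\subset R$ be the set of those $p$ for which $[p]$ has these jets. It is
open in an affine space. For $p\in R(j)$ we have $a_0=c\tilde a$, where
$c=\prod(t-s)^{K_s}$ and $\tilde a$ has no zero on $S$. Define
\[ A(j)=\{p\in R(j)\ |\ \tilde a^M\text{ divides }\mu(p)\},\qquad
\nu(j)=d-\sum_{s\in S}(K_s+1). \]
Proposition~\ref{stable} is the case $S=\emptyset$ of the following statement.

\begin{prop}\label{marked}
The inclusion $A(j)\to R(j)$ is $\nu(j)/4$-acyclic.
\end{prop}

Let $T$ be a set of $k$ points disjoint from $S$, and let $w:T\to\Lambda$ be a
map. Write $R(j,w)$ and $A(j,w)$ for the subspaces on which $[p]|_T=w$. A jet
modulo $(t-s)^{i}$ is {\em contact} if $\mu$ vanishes on it modulo
$(t-s)^{i-1}$. Let $J(w)$ be the space of collections of contact jets modulo
$(t-s)^M$ at the points $s\in T$, with values $w$. In Darboux coordinates it is
an affine space. Such a jet meets $\Pi$ with some multiplicity; we set this
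multiplicity equal to $M$ if the jet lies in $\Pi$.

\begin{lem}\label{local}
\begin{itemize}
\item[(a)] The variety $A(j)$ is smooth. If $T$ consists of roots of $\tilde a$
at a point $p$, then at $p$ the maps from $R(j)$ to all jets, and from $A(j)$ to
contact jets, modulo $(t-s)^M$ at the points of $T$, are submersions.
\item[(b)] The elements of $J(w)$ that meet $\Pi$ with total multiplicity $K$
form a set of codimension at least $K-3k$.
\item[(c)] If the marking $j^+$ extends $j$ by jets at $T$ with values $w$, then
$R(j^+)\to R(j,w)$ is $\nu(j^+)$-acyclic.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{marked}.]
We argue by induction on $\deg\tilde a$. Put $\nu=\nu(j)$, and apply
Lemma~\ref{vas} to $A(j)\subset R(j)$ and
\[ Z=\{(p,t)\ |\ t\notin S,\ a(t)=0\}. \]
This set is finite over $R(j)$, being defined by $\tilde a(t)=0$ and $a(t)=0$.

The space $R(j)\setminus\Sigma$ is an affine bundle over the space of possible
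$a$. On each fibre the equation of $A(j)$ is linear in $b$, and it has maximal
rank by (\ref{ode}). Hence $A(j)\setminus\Sigma\to R(j)\setminus\Sigma$ is a
homotopy equivalence. If $\deg\tilde a=0$, there is nothing more to prove.

By Lemma~\ref{local}(a) every $k$ is transversal, with $c_k=nk$. Moreover, $Z_k$
and $Z'_k$ are smooth over the variety of pairs $(T,w)$, with fibres $R(j,w)$
and $A(j,w)$. Since $2nk-k+1\geqslant k+1$, Lemmas~\ref{vas} and \ref{fib} reduce
the proposition to the claim that $A(j,w)\to R(j,w)$ is $(\nu/4-k)$-acyclic.

Consider the map $A(j,w)\to J(w)\times R(j,w)$ of varieties smooth over $J(w)$.
Let $F$ be the fibre of $A(j,w)$ over a point of $J(w)$ with multiplicities
$K_s$, $s\in T$, whose sum is $K$. We assert that $F\to R(j,w)$ is
$(\nu-K-k)/4$-acyclic. This is vacuous unless $\nu-K-k>0$. In that case
$K_s<M$ for all $s$, and the extensions of the given jets to contact jets modulo
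$(t-s)^{MK_s+1}$ form an affine space. Each extension defines a marking $j^+$
with $\nu(j^+)=\nu-K-k$. The variety $F$ is smooth over this affine space, with
fibres $A(j^+)$, since the equation of $A(j^+)$ has maximal rank on each $R(j^+)$.
The composition $A(j^+)\to R(j^+)\to R(j,w)$ is $\nu(j^+)/4$-acyclic by
induction and Lemma~\ref{local}(c). The assertion follows from Lemma~\ref{fib}.

Finally,
\[ \frac{\nu-K-k}{4}+2\max(K-3k,0)\geqslant\frac{\nu}{4}-k, \]
so Lemma~\ref{local}(b) and Lemma~\ref{fib} give the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}.]
When $a_0$ is fixed, the other components of $p$ are arbitrary residues modulo
$a_0^{M+1}$. Their jets at different roots of $a_0$ are therefore independent.

(a) Take any collection $\xi$ of germs of vectors at the roots of $\tilde a$,
with first component $\delta a_0$. Divide $\delta a_0/c$ by $\tilde a$ with
remainder. This shows that $\xi$ comes from a tangent vector to $R(j)$, modulo
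multiples of $p$ and of $\tilde a^{M+1}$, which proves the statement about
$R(j)$. If $\mu(p)=g\tilde a^M$, the derivative of the equation of $A(j)$ in the
direction $\xi$ is
\[ L_p\xi-Mg\,\tilde a^{M-1}\,\delta a_0/c\pmod{\tilde a^M}. \]
It vanishes on multiples of $p$. By (\ref{ode}), on the germs $\xi=u\eta$ it has
the form $u'+fu$ for a fixed germ $f$. So it is onto, and $A(j)$ is smooth. It
also maps the germs that vanish to order $M$ onto those that vanish to order
$M-1$. Hence an infinitesimal deformation of a contact jet can be corrected,
without being changed modulo $(t-s)^M$, to a tangent vector to $A(j)$.

(b) It is enough to treat one point $s=0$. If some $b_i$ with $i\geqslant1$ is
non-zero at $w(s)$, work in the chart $b_i=1$. There $a_0$ is one of the free
Darboux coordinates, and the codimension is $K-1$. Otherwise work in the chart
$b_0=1$. There the $a_i,b_i$ with $i\geqslant1$ are free and vanish at $0$, and
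$a_0'=\sum_{i\geqslant 1}W(a_i,b_i)$. If their least order is $\alpha$, we have
imposed at least $2\alpha-2$ conditions. If $\alpha<M$ and this order is
attained by $a_1$, say, then $W(a_1,b_1)=a_1^2(b_1/a_1)'$. So the requirement
$a_0'=O(t^{K-1})$ imposes $\max(K-1-2\alpha,0)$ further conditions on $b_1$. In
all cases the total is at least $K-3$.

(c) Here two linear spaces of polynomials are compared through their Vassiliev
spectral sequences, as in \cite{Mostovoy}. Let $\nu=\nu(j^+)>0$. The vector
values of $p$ on $S\cup T$ define submersions of both spaces onto a product of
punctured lines. By Lemma~\ref{fib} we may fix these values. The two spaces then
become the complements, in affine spaces $X'\subset X$, of the set of those $p$
that have a zero. Apply Lemma~\ref{vas} to $Z=\{(p,t)\,|\,p(t)=0\}$.

On $X'$ the polynomial $a_0$ still has $\nu$ free parameters. So for
$k\leqslant\nu$ the vanishing of $p$ at $k$ points outside $S\cup T$ imposes
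$(2n+2)k$ independent conditions. Thus $k$ is transversal, and $Z_k$ and $Z'_k$
are affine bundles over the same configuration space. For $k>\nu$ the
components other than $a_0$ impose $(2n+1)k$ independent conditions. Then
$c_k,c'_k\geqslant2k$, and the $k$th columns vanish in degrees smaller than
$3k+1$. This proves (c).
\end{proof}


\section{A criterion for transversality.}\label{trans}

For $n=1$ we need intermediate spaces. Let $X(\alpha,\beta)$, with
$\alpha,\beta\geqslant d$, be defined like $X(m)$ but with $a_1\in\Pol_\alpha$ and
$b_1\in\Pol_\beta$. Put $\sigma=\alpha+\beta$. Then $\deg b_0\leqslant\sigma-d$, and
the virtual dimension is $\sigma+3$. For $X(m)$ we put $\sigma=2m$.

Let $m\geqslant 2d$, and let $X'\subset X$ be one of the inclusions
\[ \begin{array}{rll}
\text{(I)} & X(d)\subset X(m), & n>1;\\
\text{(II)} & X(d,d)\subset X(d,m), & n=1;\\
\text{(III)} & X(d,m)\subset X(m,m), & n=1.
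\end{array} \]
Here $\sigma$ will refer to $X$. Let $B\subset X$ be the set where $p$ has a zero.
For $n=1$ we also consider the set $B_\Lambda$ where $a$ has a zero.

Fix $p\in X'$. Let $h$ be the monic greatest common divisor of the components of
$p$ if $n>1$, and of the components of $a$ if $n=1$. Put $\kappa=\deg h$ and
$e=d-\kappa$. Choose a constant vector $\varepsilon$, with zero $a$-components if
$n=1$, such that
\[ \omega(\varepsilon,p)=h\psi,\qquad \gcd(h,\psi)=1. \]
Call a polynomial vector $\xi$ {\em admissible} if
\begin{equation}\label{adm}
\xi\equiv f_1p+f_2p'+f_3h\varepsilon \pmod{h^3}
\end{equation}
for some polynomials $f_i$. We have
\[ L_p(f_1p+f_2p')=2f_1\mu(p)+(f_2\mu(p))'=0,\qquad
L_p(f_3h\varepsilon)=h^2W(f_3,\psi), \]
so $L_p\xi$ is divisible by $h^2$ for every admissible $\xi$. The use of one
component of $p$ to solve the equation modulo a power of $h$ follows Drinfeld
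\cite{Drinfeld}.

\begin{lem}\label{crit}
Assume that $3\kappa\leqslant d$. Assume also that every element of
$h^2\Pol_{2e-2}$, or of $h^2\Pol_{2e-1}$ in case {\rm(III)}, equals $L_p\xi$ for an
admissible $\xi$ that satisfies the degree bounds of $X'$. Then near $p$ the
space $X$ is the product of $X'$ with a ball, compatibly with $B$ and, if $n=1$,
with $B_\Lambda$.
\end{lem}

\begin{proof}
Put $x_i=a_i/a_0$, $y_i=b_i/a_0$ and $z=b_0/a_0$, so that
\[ \mu=a_0^2\Bigl(z'+\sum_{i\geqslant1}W(x_i,y_i)\Bigr). \]
Expand the $x_i$ and $y_i$ at infinity. Let $w_1,\ldots,w_N$ be the coefficients
of $t,\ldots,t^{m-d}$ in all of them in case (I), in $y_1$ in case (II), and in
$x_1$ in case (III). Then $X'$ is the subset of $X$ where $w=0$. At $p$, a
variation $\xi$ within the degree bounds of $X'$ has $\delta w=0$. Since
$3\kappa\leqslant d$, any prescribed $\delta w$ is realized by some $\xi$ that is
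divisible by $h^3$ and has $\delta a_0=0$.

We first show that $L_p$ maps the admissible vectors within the degree bounds of
$X$ onto $h^2\Pol_{\sigma-1-2\kappa}$. Variations of $b_0$ by multiples of $h^3$
reduce any element of this space to an element of $h^2\Pol_{2e-1}$. In case (III)
this suffices, and it also shows that every $\delta w$ is realized by an
admissible vector in the kernel of $L_p$.

In cases (I) and (II) consider the functional
$\rho(\varphi)=\Res_\infty\varphi\,a_0^{-2}dt$. It vanishes on the image of the
variations of $b_0$, and its kernel on $h^2\Pol_{2e-1}$ is $h^2\Pol_{2e-2}$. If
$\delta a_0=0$, then
\[ \rho(L_p\xi)=2\Res_\infty\sum_{i\geqslant1}(\delta x_i\,y_i'-\delta y_i\,x_i')\,dt
=:Q(\delta w). \]
This depends only on $\delta w$, because the $x_i$ and $y_i$ of $p$ are regular at
infinity. As $e>0$, one of these functions is non-constant, and in case (II) we
can take it to be $x_1$. It has degree at most $d\leqslant m-d$, so $Q\neq0$. Hence
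$L_p$ is onto, and every $\delta w$ with $Q(\delta w)=0$ is realized by an
admissible vector in the kernel.

Now let $\OO$ be the analytic local ring of the scheme $X$ at $p$, and let $\pp$
be the universal vector over $\OO$. Let $\hat h\in\OO[t]$ be the Weierstrass factor
of $\omega(\varepsilon,\pp)$ that specializes to $h$. Define admissible vectors over
$\OO$ by (\ref{adm}), with $\pp$ and $\hat h$ in place of $p$ and $h$. Those within
the degree bounds of $X$ form a finitely generated module. It surjects onto the
corresponding space at $p$, since remainders modulo $\hat h^3$ obey the bounds.
The operator $L_\pp$ maps it to the free module
$\hat h^2(\OO\otimes\Pol_{\sigma-1-2\kappa})$, and by Nakayama's lemma this map is
onto. Therefore every admissible vector in the kernel of $L_p$ extends to one in
the kernel of $L_\pp$.

After subtracting a multiple of $\pp$ we may assume that the extension $\xi$ has
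$\deg\delta a_0<d$. It is then a holomorphic vector field on $X$ near $p$, and
$\xi\equiv f_1\pp+f_2\pp'$ modulo $\hat h$. Near a root of $h$, the function $\hat h$
lies in the ideal generated by the components of $\pp(t)$. Hence the field
$\xi-f_2\,\partial/\partial t$ on $X\times\C$ preserves this ideal. For $n=1$ the
same holds for the ideal generated by $a_0(t)$ and $a_1(t)$. So the flow of $\xi$
preserves $B$ and $B_\Lambda$.

In case (III) we have obtained such fields dual at $p$ to $dw_1,\ldots,dw_N$, and
their flows give the product structure. In the other two cases number the $w_i$
so that $Q$ involves $\delta w_N$. We then have fields dual to
$dw_1,\ldots,dw_{N-1}$. The identity $\Res_\infty\sum W(x_i,y_i)\,dt=0$ holds on
$X$. Near $p$ it expresses $w_N$ as a combination of $w_1,\ldots,w_{N-1}$ with
holomorphic coefficients. So these $N-1$ functions define $X'$, and the flows
again give the product structure.
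\end{proof}


\section{The case $n>1$.}\label{high}

We keep the notation of the previous section, in case (I).

\begin{lem}\label{arcs}
The hypotheses of Lemma~\ref{crit} hold at all $p\in X(d)$ outside a set of
dimension at most $2nd+4n-(2n-1)d/27$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{stability} for $n>1$.]
Let $\tau\in\C^*$ act on $X(m)$ by substituting $t/\tau$ for $t$ and multiplying
$a_0$ by $\tau^d$, $b_0$ by $\tau^{2m+2-d}$, and the other components by
$\tau^{m+1}$. All the weights are positive, and the action preserves $U(m)$ and
$X(d)$. So in Lemma~\ref{lef} both $H^*(X(m),F)$ and $H^*(X(d),F)$ are the stalk of
$F$ at the fixed point, and (a) holds for every $l$. We have $N-c=2n(d+1)+1$. By
Lemmas~\ref{crit} and \ref{arcs}, condition (b) holds with
$l=(2n-1)(d/27-1)\geqslant D$. Thus $U(d)\to U(m)$ is $D$-acyclic for all
$m\geqslant2d$.
\end{proof}

The proof of Lemma~\ref{arcs} is modelled on the division into major and minor
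arcs in the geometric circle method \cite{BS}.

\begin{proof}[Proof of Lemma~\ref{arcs}.]
Write $p=hq$, so that $L_p(h\xi)=h^2L_q\xi$. Suppose that $3\kappa\leqslant d$ but
the second hypothesis of Lemma~\ref{crit} fails. Then there is a non-zero
functional $\lambda$ on $\Pol_{2e-2}$ such that
\begin{equation}\label{obs}
\lambda\bigl(W(q_i,h^2\Pol_{e-2\kappa})\bigr)=0\ \text{ for all components } q_i,
\qquad \lambda\bigl(W(\psi,\Pol_e)\bigr)=0.
\end{equation}
Let $K$ be the radical of the skew form $\lambda(W(f,g))$ on $\Pol_e$, and let
$c=\dim K$. We claim that
\begin{equation}\label{corank}
c<e/2+\kappa+2.
\end{equation}

Assume the contrary. Then the space $K_1=\{f\in\Pol_{e-1}\,|\,f,tf\in K\}$ has
dimension at least $2c-e-2\geqslant2\kappa+2$. Since $W(f,tg)-W(tf,g)=2fg$, we have
$\lambda(f\,\Pol_{e-1})=0$ for $f\in K_1$. Regard all polynomials as binary forms.
Sylvester's theorem on apolarity \cite[\S1.3]{IK} provides a form $G$ that divides
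all such $f$ and whose multiples are annihilated by $\lambda$. If the coordinate is
chosen so that $\infty$ is not a root of $Gh$, it also says that the pairing
$\lambda(fg)$ on $\C[t]/(G)$ is non-degenerate.

For $f=Gf_1\in K_1$ we have $W(f,g)\equiv-G'f_1g$ modulo $G$. Hence $G$ divides
$G'f_1$, that is, $f_1$ vanishes at every root of $G$. So every element of $K_1$
is divisible by the product $G_1$ of $G$ and its square-free part, and
\[ \deg G_1\leqslant e-\dim K_1\leqslant e-2\kappa-2. \]
The Wronskians in (\ref{obs}), taken modulo $G$, depend only on the class modulo
$G_1$ of the variable polynomial, and by the last inequality this class is
arbitrary. At each root of $G$, either $\psi$ or one of the $hq_i$ is non-zero.
Therefore these Wronskians span $\C[t]/(G)$, and $\lambda=0$. This contradiction
proves (\ref{corank}).

Next we count parameters. A tangent vector to the set of $\lambda$ with a given $c$
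annihilates $W(K,K)$. A basis of $K$ with distinct degrees shows that the span of
$W(K,K)$ has dimension at least $2c-3$. So $\lambda$ depends, up to a scalar, on at
most $2e+1-2c$ parameters. The polynomial $h$ depends on $\kappa$ parameters. By
(\ref{obs}), each component of $q$ then lies in a space of dimension at most
$c+2\kappa$. The equation $\mu(q)=0$ determines the $b_0$-component from the others
up to one parameter. In view of (\ref{corank}), the vectors $p$ in question form a
set of dimension at most
\begin{equation}\label{count}
2e+2+(2n-1)c+(4n+3)\kappa\ \leqslant\
\bigl(n+\tfrac32\bigr)d+\bigl(5n+\tfrac12\bigr)\kappa+4n.
\end{equation}

This argument is valid in every degree. Apply it in degree $e\geqslant1$ with
$\kappa=0$. At a point $q$ where $L_q$ is onto $\Pol_{2e-2}$, the space of solutions
is smooth of dimension $2ne+2n+2$. The other points form a set of dimension at
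most $(n+\frac32)e+4n$. Hence the $q$ of degree $e$ without zeros depend on at most
$2ne+4n$ parameters, and this is also true for $e=0$. It follows that the
$p\in X(d)$ with a given $\kappa$ form a set of dimension at most
$2nd+4n-(2n-1)\kappa$.

Use this estimate when $\kappa\geqslant d/27$, and (\ref{count}) when $\kappa<d/27$.
For $n\geqslant2$ both give the required bound.
\end{proof}


\section{The case $n=1$.}\label{three}

Call a solution $p$ {\em full} if its four components are linearly independent.
Put $\Phi=\omega(p',p'')$. Differentiating $\mu(p)=0$ gives $\omega(p,p'')=0$ and
$\omega(p,p''')=-\Phi$, so the Pfaffian of the Gram matrix yields
\begin{equation}\label{wr}
\det(p,p',p'',p''')=\pm\Phi^2.
\end{equation}
If $\Phi=0$, then $p,p',p''$ span an isotropic subspace, and the curve lies in a
line. Hence $p$ is full if and only if $a_0,a_1,b_1$ are linearly independent. We
mark the full part of a space by the superscript $f$.

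\begin{prop}\label{full}
Let $V(\alpha,\beta)$ denote either $X^f(\alpha,\beta)\setminus B$ or
$X^f(\alpha,\beta)\setminus B_\Lambda$. For large $m$ the inclusions
$V(d,d)\to V(d,m)\to V(m,m)$ are $D$-acyclic.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{stability} for $n=1$.]
The non-full part of $X(m)$ has dimension at most $m+d+4$, while the virtual
dimension of $X(m)$ is $2m+3$. So $U^f(m)\to U(m)$ is $(m-d-1)$-acyclic. By
Proposition~\ref{full}, the map $U^f(d)\to U(\infty)$ is $D$-acyclic. It now
suffices to prove that $U^f(d)\to U(d)$ is $D$-acyclic.

Put $U_\Lambda(m)=X(d,m)\setminus B_\Lambda$. Scaling $b$ retracts this space onto the
space of coprime pairs $a$. Hence $U_\Lambda(d)\to U_\Lambda(m)$ is a homotopy
equivalence. The non-full part of $U_\Lambda(m)$ has dimension at most $2d+3$, while
the virtual dimension is $m+d+3$. Taking $m$ large, we see from
Proposition~\ref{full} that $U^f_\Lambda(d)\to U_\Lambda(d)$ is $D$-acyclic.

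Consider the open set
\[ E=\{(p,[\lambda:\lambda'])\in U(d)\times\CP1\ |\ \gcd(a_0,\lambda a_1+\lambda'b_1)=1\}. \]
The group $SL_2$ acts on the pair $(a_1,b_1)$. It makes $(E,E^f)$ a bundle of pairs
over $\CP1$ with fibre $(U_\Lambda(d),U^f_\Lambda(d))$. So $E^f\to E$ is $D$-acyclic.
On the other hand, the projection $E\to U(d)$ is smooth. For a non-full $p\in U(d)$
we have $(x_1,y_1)=v_0+gv_1$, where $v_0,v_1\in\C^2$, $v_1\neq0$, and $g$ is a
rational function with polar divisor $a_0$. Hence over the non-full locus $E$ is a
bundle of affine lines. By smooth base change, the cohomology with supports in the
non-full locus is the same for $E$ and for $U(d)$. That is,
$H^*(U(d),U^f(d))=H^*(E,E^f)$.
\end{proof}

Proposition~\ref{full} rests on three lemmas. Let $p_i$ be the components of
$p\in X^f(\alpha,\beta)$, and let $d_i$ be their degree bounds $d,\alpha,\sigma-d,\beta$.
Let $r_0$ be the degree of the greatest common divisor of the minors $W(p_i,p_j)$,
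and put
\[ r_\infty=\min_{i<j}\bigl(d_i+d_j-1-\deg W(p_i,p_j)\bigr),\qquad r=r_0+r_\infty. \]
As before, $h=\gcd(a_0,a_1)$ and $\kappa=\deg h$.

\begin{lem}\label{dim}
For any $\alpha,\beta\geqslant d$, the set of $p\in X^f(\alpha,\beta)$ with
$r\geqslant d/6$ or $\kappa\geqslant d/3$ has dimension at most $\sigma+12-d/12$.
\end{lem}

\begin{proof}
Expanding (\ref{wr}) along the first two rows gives
$\deg\Phi\leqslant\sigma-3-r_\infty/2$. Let $e_0<e_1<e_2<e_3$ be the orders of
vanishing at $s\in\C$ of the elements of the span of the $p_i$. The minors vanish at
$s$ to the common order $r_s=e_0+e_1-1$. If $r_s>0$, then $e_1\geqslant2$, and $\Phi$
vanishes at $s$ to order
\[ \tfrac12\bigl(\textstyle\sum e_i-6\bigr)\geqslant\tfrac12(e_0+3e_1-3)\geqslant1+r_s/2. \]
So $\Phi$ has at most $\sigma-3-r/2$ distinct roots. A space of polynomials of given
dimension is determined by its Wronskian up to finitely many choices \cite{EH}, and
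a basis with $a_0$ monic depends on at most $15$ parameters. Hence the locus with a
given $r$ has dimension at most $\sigma+12-r/2$.

Now take a smooth subvariety on which $r$ and the multiplicities of the roots of $h$
are constant. Let $\xi$ be tangent to it, and put $u=\omega(p,\xi)\in\Pol_\sigma$.
Writing $a=h\hat a$, we have modulo $h$
\[ 0=\mu(p)\equiv-h'\,(\hat a\cdot b),\qquad u\equiv-\delta h\,(\hat a\cdot b). \]
By the first congruence, $\hat a\cdot b$ vanishes at every root of $h$. At a root of
multiplicity $k$, the variation $\delta h$ vanishes to order at least $k-1$. So $h$
divides $u$, and $u$ lies in a space of dimension $\sigma+1-\kappa$.

If $u=0$, then $\omega(p',\xi)=0$ by (\ref{lin}). Hence $\xi=f_1p+f_2p'$ with rational
$f_1$ and $f_2$. Since $f_2W(p_i,p_j)=p_i\xi_j-p_j\xi_i$, the function $f_2$ lies in a
space of dimension $r+2$. If $f_2=0$, then $f_1$ vanishes at infinity and its poles
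are bounded by the greatest common divisor of the $p_i$, which has degree at most
$r/2$. Altogether the subvariety has dimension at most $\sigma+3-\kappa+3r/2$. For
$r<d/6$ and $\kappa\geqslant d/3$ this is at most $\sigma+3-d/12$.
\end{proof}

\begin{lem}\label{solve}
The hypotheses of Lemma~\ref{crit} hold in case {\rm(II)} at every full $p$ with
$r<d/6$ and $\kappa<d/3$. If $m$ is large, they hold in case {\rm(III)} at every $p$
with $\kappa<d/3$.
\end{lem}

\begin{proof}
In case (II), regard $p$ and $\xi$ as sections of $\OO(d)^4$ over $\CP1$, and
$\varphi\in h^2\Pol_{2e-2}$ as a section of $\OO(2d-2)$. Call a point of $\CP1$ special
if it is a root of $h$ or a zero of $p\wedge p'$. Let $\kappa_s$ and $r_s$ be the orders
of $h$ and $p\wedge p'$ at such a point $s$; then $\sum r_s\leqslant r$. The equation
$L_p\xi=\varphi$ has a local solution $\xi_s$ at each special point. At a root of $h$ we
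take one of the form $fh\varepsilon$, and elsewhere we use (\ref{ode}).

Choose a section $u$ of $\OO(2d)$ that agrees with $\omega(p,\xi_s)$ to order
$3\kappa_s+r_s+1$ at each special point. This is possible, since these orders add up to
at most $4\kappa+2r<2d$. By Cramer's rule, the linear algebraic system
\[ \omega(p,\xi)=u,\qquad 2\omega(p',\xi)=u'-\varphi \]
has near $s$ a solution congruent to $\xi_s$ modulo $h^3$. Near any other point it also
has a solution, and there the solution is unique up to the span of $p$ and $p'$, which
is a Lagrangian plane. The two partial derivatives of the binary form $p$ identify this
span with $\OO(1)^2$ away from the special points. Cover $\CP1$ by discs so that no
overlap contains a special point. The differences of the local solutions form a cocycle
with values in $\OO(1)^2$. As $H^1(\CP1,\OO(1))=0$, the local solutions can be changed by
terms $f_1p+f_2p'$ so as to agree. The result is an admissible global $\xi$, and
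$L_p\xi=\varphi$ by (\ref{lin}).

In case (III), note that $h$ and $a$ are non-zero at the roots of $\psi$. By (\ref{ode}),
a variation of $b$ by a multiple of $h^3$ makes $\varphi/h^2$ divisible by $\psi^2$. Any
multiple of $\psi^2$ has the form $W(f,\psi)=-\psi^2(f/\psi)'$, and so is accounted for by
$\xi=fh\varepsilon$. Only $b$ has been varied, and the degrees of the variations are
bounded in terms of $d$.
\end{proof}

\begin{lem}\label{rank}
Let $\deg\gcd(a_0,f)<d/3$ and $\beta\geqslant d$. The polynomials $g\in\Pol_\beta$ with
$W(f,g)\in W(a_0,\C[t])$ form a subspace of codimension at least $k_0=[(d+1)/3]$.
\end{lem}

\begin{proof}
Let $s$ be a pole of $f/a_0$ of order $k$. Let $i$ and $o$ be the orders of $f$ and $g$
at $s$. If $o\neq i$, then $W(f,g)/a_0^2$ has order $o-i-2k-1$ at $s$. It has to be the
derivative of a function with a pole of order at most $k+i$. This excludes all the
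values $o<k$ other than $i$, as well as the value $o=2k+i$. For each $k'\leqslant k$, at
least $k'$ of the excluded values are smaller than $3k'$. So the jets of $g$ modulo
$(t-s)^{3k'}$ satisfy $k'$ independent linear conditions. The orders $k$ of the finite
poles add up to more than $2d/3$, so we can choose the numbers $k'$ with sum $k_0$. Since
$3k_0\leqslant d+1$, all the resulting conditions are independent on $\Pol_\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{full}.]
For $\alpha\leqslant\beta$, let $Y(\alpha,\beta)$ be the variety of monic polynomials $a_0$
of degree $d$ together with flags
\[ \langle a_0\rangle\subset\langle a_0,a_1\rangle\subset\langle a_0,a_1,b_1\rangle,
\qquad a_1\in\Pol_\alpha,\quad b_1\in\Pol_\beta, \]
of dimensions $1,2,3$ such that $W(a_1,b_1)\in W(a_0,\C[t])$. The spaces
$W(a_0,\Pol_{\sigma-d})$ form a subbundle of corank $d$ in $\Pol_{\sigma-1}$. Therefore
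$Y(\alpha,\beta)$ is projective over the space $\C^d$ of the polynomials $a_0$, and it has
virtual dimension $\sigma-3$. The map $X^f(\alpha,\beta)\to Y(\alpha,\beta)$ is a principal
bundle for a connected group of dimension $6$, which preserves $B$ and $B_\Lambda$. So it
is enough to prove the proposition for the images of the sets $V(\alpha,\beta)$.

Let $Y'\subset Y$ be the inclusion that corresponds to (II) or to (III). It is locally
defined by $m-d$ equations. We apply Lemma~\ref{lef}. By Lemmas~\ref{crit}, \ref{dim} and
\ref{solve}, condition (b) holds with $l=d/12-9$.

It remains to verify (a) with $l=D$. Let $O=Y\setminus Y'$ and let $\pi:O\to\C^d$ be the
projection. As $Y$ is proper over $\C^d$, we have
\[ H^*(Y,Y';F)=H^*(\C^d,R\pi_!(F|_O)). \]
Rescaling $t$ gives an action of $\C^*$ on the whole construction, with positive weights
on $\C^d$. So it suffices to show that $R\pi_!(F|_O)$ has no cohomology sheaves in degrees
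smaller than $D$.

For this we use a device from Sommese's Lefschetz theorem \cite{Sommese}. In case (III)
put $\tilde O=O$, $f=a_1$ and $g=b_1$. In case (II) let $\tilde O\to O$ be the bundle of
affine lines whose fibre consists of the choices of the line spanned by $b_1$ modulo
$a_0$; put $f=b_1$ and $g=a_1$. The virtual dimension $\tilde N$ of $\tilde O$ is $2m-3$ in
case (III) and $m+d-2$ in case (II). In both cases, forgetting $g$ is a proper map $\tau$
from $\tilde O$ to
\[ P=\{(a_0,[f])\ |\ f\in\Pol_m/\langle a_0\rangle,\ \deg f>d\}. \]
The variety $P$ is a union of $m-d$ affine open sets.

Let $\tilde\jmath:\tilde V\to\tilde O$ be the inverse image of our open set. By smooth base
change, the pull-back of $F$ is $\tilde F=R\tilde\jmath_*\kk$. Let $Z\subset\tilde V$ be the
closed set where $\deg\gcd(a_0,f)\geqslant d/3$. The map to $\tilde O$ from the corresponding
part of $X^f$ has fibres of dimension $6$ in case (III) and $5$ in case (II). So
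Lemma~\ref{dim}, with the roles of $a_1$ and $b_1$ exchanged in case (II), gives
\[ \dim Z\leqslant\tilde N+9-d/12. \]
Let $F_1$ be the direct image on $\tilde O$ of the constant sheaf on $\tilde V\setminus Z$.
The fibre of $\tilde F\to F_1$ is the direct image of the local cohomology along $Z$. Hence
it has no cohomology sheaves in degrees smaller than $d/12-9$, and neither has its direct
image with compact supports on $\C^d$.

By Lemma~\ref{rank}, the fibres of $\tau$ on $\tilde V\setminus Z$ have dimension at most
$\tilde N-m+1-k_0$. Therefore $R\tau_!F_1=R\tau_*F_1$ lies in $\pD{m-1+k_0}$. Its direct
image with compact supports under $P\to\C^d$ lies in $\pD{d+k_0}$, and so has no cohomology
sheaves in degrees smaller than $k_0$.

Since $k_0>d/12-9$, the direct image with compact supports of $\tilde F$ on $\C^d$ vanishes
in degrees smaller than $d/12-9$. This complex is $R\pi_!(F|_O)$ in case (III) and
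$R\pi_!(F|_O)[-2]$ in case (II). As $D=d/12-11$, condition (a) follows.
\end{proof}

This completes the proof of Proposition~\ref{stability}, and with it that of
Theorem~\ref{main}.


\section{Harmonic spheres.}\label{spheres}

In this section $n=1$, and $\pi:\CP3\to S^4$ is the twistor projection. Its fibres are
transversal to the contact distribution. We need the following facts
\cite{Bryant,Loo}; see also \cite{LW}. The two maps $\gamma\mapsto\pm\pi\circ\gamma$ from
$\Cont_d$ to $\Harm_d$ are injective, and their images cover $\Harm_d$. The images
intersect in $\Geo_d$. Each of the two maps identifies $\Geo_d$ with the subvariety of
those curves that lie in a contact line.

Both maps are closed embeddings. Indeed, suppose that $\pi\circ\gamma_i$ converges
uniformly. A subsequence of the $\gamma_i$ converges to a stable map whose components are
contact curves. Any bubble would lie in a fibre of $\pi$, so there are no bubbles, and the
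subsequence converges in $\Cont_d$.

\begin{proof}[Proof of Theorem~\ref{harm}.]
By the above, $\Harm_d$ is the union of two copies of $\Cont_d$ glued along a closed
subvariety. It is therefore homotopy equivalent to the double mapping cylinder of
$\Cont_d\leftarrow\Geo_d\to\Cont_d$. Include $\Cont_d$ into $\Map_d$ on both sides. The
relative homology of the two cylinders is the sum of two copies of
$H_*(\Map_d,\Cont_d)$. Both cylinders are simply-connected, because $\Geo_d$ is connected.
So the first statement follows from the proof of Theorem~\ref{main}.

To find the Betti numbers, map $\Map_d$ and $\Geo_d$ to $\CP3$ by evaluating the curve at
$\infty$. Let $\zeta$ be the pull-back of the hyperplane class, and let $\theta$ generate
$H^2(S^2)$. Under the universal map from $\Map_d\times S^2$ to $\CP3$ the hyperplane class
pulls back to $\zeta+d\theta$. From $(\zeta+d\theta)^4=0$ we get $\zeta^3=0$ in rational
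cohomology. The fibre $\Omega^2_d\CP3$ of the evaluation has the rational cohomology of
$S^5$. Hence $\Map_d$ has the rational model
\[ \Q[\zeta]/(\zeta^4)\otimes\Lambda(y_5),\qquad dy_5=\zeta^3, \]
and its Poincar\'e polynomial is $(1+t^2+t^4)(1+t^7)$.

The contact lines define over $\Geo_d$ a bundle of Lagrangian planes in $\C^4$. Its Chern
classes satisfy
\[ c_1^2=2c_2,\qquad (\zeta+d\theta)^2+c_1(\zeta+d\theta)+c_2=0. \]
It follows that $c_1=-2\zeta$ and $\zeta^2=0$. The fibre of $\Geo_d\to\CP3$ is a bundle over
the pencil $\CP1$ of contact lines through a point. The fibre of this last bundle is the
space of based rational functions of degree $d$, which has the rational cohomology of a
circle \cite{CCMM}. The class $c_1$ generates $H^2$ of the pencil, but it vanishes on the
fibre of $\Geo_d\to\CP3$. So this fibre has the rational cohomology of $S^3$. Hence
$\Geo_d$ has the model
\[ \Q[\zeta]/(\zeta^4)\otimes\Lambda(y_3),\qquad dy_3=\zeta^2, \]
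and its Poincar\'e polynomial is $(1+t^2)(1+t^7)$.

The inclusion $\Geo_d\to\Map_d$ is a map over $\CP3$. On the models it must send $y_5$ to
$\zeta y_3$, so it is onto in cohomology. By the Mayer--Vietoris sequence, the double
mapping cylinder has the Poincar\'e polynomial
\[ \bigl(2(1+t^2+t^4)-(1+t^2)\bigr)(1+t^7)=(1+t^2+2t^4)(1+t^7). \qedhere \]
\end{proof}


\section{Final remarks.}

We have made no effort to optimize the range in Theorem~\ref{main}. For $n>1$ the
estimates above already show that $\Cont_d\to\Map_d$ is $l$-acyclic with
\[ l=\min\bigl(d/4,\ (2n-1)(d/27-1)\bigr). \]
Even this is far below Segal's range $(4n+1)d$ for unconstrained curves, and we do not
know the best slope for any $n$.

The hypothesis that the source is $\CP1$ enters through the actions of $\C^*$ in
sections~\ref{high} and \ref{three}, and through the vanishing of $H^1(\CP1,\OO(1))$ in
Lemma~\ref{solve}. Contact curves of positive genus would need a replacement for both
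arguments and are not treated here.

\end{document}
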